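\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
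\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Fukaya categories and arbitrary intersections]{A topological model for the Fukaya category of Lagrangians with arbitrary intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Fukaya category of finitely many closed exact Lagrangians, whose union bounds no disc of non-zero area, is equivalent over the integers to a differential graded category of Alexander--Spanier cochains, composed by the cup product. No assumption is made on how the Lagrangians intersect, and the ambient Liouville manifold need not be Weinstein or polarisable. For two Lagrangians meeting cleanly, we recover Abouzaid's model for plumbings. When there are discs of non-zero area, and the action is locally constant on the intersections, the same category describes the zero-energy part of the Fukaya category.
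\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{Ab}, Abouzaid computed the Fukaya category of two exact Lagrangians which intersect cleanly and whose union bounds no symplectic area: it is equivalent to a differential graded category of simplicial cochains, with composition given by the cup product. In this paper we keep the hypothesis on area, and remove the restrictions on the number of Lagrangians and on the way they meet.

Let $(W,\omega=d\lambda)$ be a Liouville manifold of dimension $2n>0$, with the background data needed to define a $\bZ$-graded Fukaya category over $\bZ$. A \emph{brane} is a closed connected embedded exact Lagrangian with a grading and a relative Pin structure. We fix branes $Q_1,\dots,Q_r$ and primitives $h_i$ of $\lambda|Q_i$. We write $\Fuk(Q_1,\dots,Q_r)$ for their Fukaya category in the sense of \cite{Se}, and set
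\[ L=Q_1\cup\dots\cup Q_r,\qquad B_{ij}=Q_i\cap Q_j. \]
The sets $B_{ij}$ need not be manifolds, or even locally connected. The hypothesis that $\omega$ vanishes on $\pi_2(W,L)$ is understood as follows:
\begin{equation}\label{eq:area}
\parbox{30em}{every disc in $W$ whose boundary is a finite concatenation of smooth paths in the branes $Q_i$ has symplectic area zero.}
\end{equation}
Applying this to small bigons, we find that
\begin{equation}\label{eq:locconst}
h_j-h_i \text{ is locally constant on } B_{ij}\text{ for all } i,j.
\end{equation}

The model is easiest to describe when a neighbourhood of $L$ carries a Lagrangian foliation transverse to every $Q_i$. Sliding along the leaves identifies $Q_i$ with $Q_j$ near $B_{ij}$, and presents $Q_j$ as the graph of $df_{ij}$. Here $f_{ij}$ vanishes on $B_{ij}$, and $f_{ij}+f_{jk}=f_{ik}$. Let $\Hom(Q_i,Q_j)$ be the complex of germs along $B_{ij}$ of Alexander--Spanier cochains $\alpha$ on $Q_i$ such that
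\begin{equation}\label{eq:support}
\supp\alpha\subset B_{ij}\cup\{f_{ij}>0\}.
\end{equation}
The coefficients lie in the graded rank one local system $\Hom(o(T,Q_i),o(T,Q_j))$, where $o(T,Q_i)$ is the orientation line of the intersection of $Q_i$ with a leaf $T$. Two composable cochains have a cup product near $Q_i\cap Q_j\cap Q_k$. Its support meets $B_{ik}$ only inside $Q_j$, so it extends by zero to an element of $\Hom(Q_i,Q_k)$.

\begin{thm}\label{thm:foliated}
Assume \eqref{eq:area}, and that there is a Lagrangian foliation near $L$ transverse to every $Q_i$. Then $\Fuk(Q_1,\dots,Q_r)$ is $A_\infty$ equivalent to the differential graded category of cochains satisfying \eqref{eq:support}, with the usual coboundary and cup product.
\end{thm}

Such a foliation exists for a plumbing, and in Appendix \ref{app:clean} we deduce the simplicial model of \cite{Ab} from Theorem \ref{thm:foliated}. In general it requires the map $B_{ij}\to U/O$ comparing the two tangent planes to be null-homotopic. To dispense with this condition, we cover $L$ by open sets with mutually transverse foliations, and consider cochains on the spaces of broken paths which follow their leaves. Composition is still the cup product, while the coboundary is twisted by Thom classes. In Section \ref{sec:categories}, assuming only \eqref{eq:locconst}, we construct in this way a sheaf of differential graded categories on $L$ which is locally equivalent to \eqref{eq:support}. Its category of global sections is denoted $\Top(Q_1,\dots,Q_r)$. Our main result is:

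\begin{thm}\label{thm:main}
For every finite collection of branes satisfying \eqref{eq:area}, there is an $A_\infty$ equivalence over $\bZ$, taking each $Q_i$ to itself,
\[ \Fuk(Q_1,\dots,Q_r)\simeq\Top(Q_1,\dots,Q_r). \]
\end{thm}

The right hand side depends only on the germ of $W$ along $L$. No such model can be valid without a hypothesis on area: the zero section of $T^*S^1$ is isomorphic to the graph of $d\sin$, but these two curves are not isomorphic in the plumbing formed by a neighbourhood of their union. What survives is the following statement. By Sard's theorem, its hypothesis holds whenever the sets $B_{ij}$ have finitely many components.

\begin{thm}\label{thm:weight}
Assume only \eqref{eq:locconst}. Then $\Fuk(Q_1,\dots,Q_r)$ is equivalent to an $A_\infty$ category whose morphism groups carry an additional $\bR$-grading, the weight, and whose operations split as $\mu_0+\mu_+$. The part $\mu_+$ raises the weight by at least a fixed positive amount. The part $\mu_0$ preserves it, and defines a category equivalent to $\Top(Q_1,\dots,Q_r)$. Moreover, there is a convergent spectral sequence from the cohomology of $\Hom_{\Top}(Q_i,Q_j)$ to $HF^*(Q_i,Q_j)$.
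\end{thm}

\begin{rem}
Unlike the simplicial model for a plumbing, our morphism groups have infinite rank. We do not claim that a differential graded model of finite rank exists in this generality.
\end{rem}

Besides \cite{Ab}, the closest earlier results are those of Fukaya and Oh for graphs in a cotangent bundle \cite{FO}, of Po\'zniak for the Floer cohomology of a clean intersection \cite{Po}, and of Ruan for immersed Lagrangians \cite{Ru}. Auyeung \cite{Au} and Blakey \cite{Bl} study local Floer theory for certain degenerate intersections of two Lagrangians. Abouzaid, Groman and Varolgunes \cite{AGV} prove a descent theorem for Fukaya categories with supports, whose local terms are again defined by Floer theory.

There is also a sheaf-theoretic approach. Extending \cite{NZ}, Ganatra, Pardon and Shende \cite{GPS3} describe the wrapped Fukaya category of a stably polarised Weinstein manifold by the microsheaves of Nadler and Shende \cite{NS} on its core. We do not assume that $W$ is Weinstein or stably polarised, nor that $L$ is subanalytic or invariant under a Liouville flow. The complex \eqref{eq:support} is a cochain version of the functor $\mu hom$ of \cite{KS}. We therefore expect $\Top$ to be a category of microsheaves on a Legendrian lift of $L$, but we neither prove nor use this.

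Several ideas in the proof come from elsewhere. Discs with one side on a variable leaf are the caps of \cite{Ab}. Moving a boundary condition over simplices is a device from family Floer theory \cite{Ab2}; see also \cite{GPS1,GVZ}. The presentation of the Fukaya category as a localisation is due to Abouzaid and Seidel; see \cite{GPS1}. Local polarisations or generating functions are glued in \cite{ACGK,Bu,Ta,Ts}, and the quadratic forms in our gluing are those attached to the Maslov index by Kashiwara and Thomas \cite{KS,Th}.

The proof does not pass through gradient trees. Polygons with sides on leaves of several foliations define a functor directly from Floer cochains to Alexander--Spanier cochains (Section \ref{sec:functor}). We show that it is an equivalence one level of the action at a time (Section \ref{sec:equivalence}). The key point is that only constant polygons contribute within a single level, so that the problem becomes local on $W$ however degenerate the intersections are.

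\section{Two categories}\label{sec:categories}

We assume \eqref{eq:locconst} throughout. On sufficiently small neighbourhoods $U_i$ of the $Q_i$, the functions $(h_j-h_i)|B_{ij}$ extend to a locally constant cocycle $c_{ij}$ on $U_i\cap U_j$. A partition of unity gives functions $\rho_i$ on $U_i$ with $c_{ij}=\rho_j-\rho_i$. On $W_0=\bigcup U_i$ we set
\[ \lambda_0=\lambda-d\rho_i,\qquad g_i=h_i-\rho_i|Q_i. \]
Then $g_i$ is a primitive of $\lambda_0|Q_i$, and $g_i=g_j$ on $B_{ij}$.

\subsection{Cochains with supports}

Let $P$ be a manifold with corners which is locally identified with a product $X_0\times\dots\times X_k$. We write $\cA$ for the sheaf on $P$ of germs, along the diagonal, of arbitrary integer valued functions on the spaces
\[ X_0^{p_0+1}\times\dots\times X_k^{p_k+1}. \]
It is graded by $\sum p_l$, and its differential $\delta$ is the total Alexander--Spanier coboundary. Coning off at a point in each factor shows that $\cA$ is a resolution of $\bZ$.

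On metrisable spaces, flabbiness is preserved by restriction to subspaces, by direct images, and by the functor $\Gamma_Z$ of sections supported in a closed set \cite{Go,KS}. Hence $\cA$, and the sheaves obtained from it by these operations, are flabby. All of this remains true if the arguments of our functions are restricted to dense subsets of the $X_l$. That restriction is a quasi-isomorphism which commutes with every operation used below.

A \emph{critical point} of a smooth function $F$ on $P$ will mean a critical point of its restriction to a stratum. We set
\[ \cV(F)=\bigl(\Gamma_{\{F\ge0\}}\cA\bigr)\big|_{\{F=0\}}. \]
The stalk cohomology at $z$ is $\varinjlim_{U\ni z}H^*(U,U\cap\{F<0\})$, which vanishes unless $z$ is critical. So, if a closed set $C\subset F^{-1}(0)$ contains all critical points in this level, the inclusion
\begin{equation}\label{eq:GammaC}
\Gamma_C\cV(F)\longrightarrow\cV(F)
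\end{equation}
is a quasi-isomorphism. Sections of its source are germs along $C$ of cochains supported in $C\cup\{F>0\}$.

\begin{lem}\label{lem:thom}
Let $F(z)=0$, and let $q$ be a non-degenerate quadratic form of index $\iota$ on $\bR^n$. The product with a generator of $H^\iota(\bR^n,\{q<0\})$ is an isomorphism from the cohomology of $\cV(F)_z$ to that of $\cV(F+q)_{(z,0)}$.
\end{lem}

\begin{proof}
Write $q=|y_+|^2-|y_-|^2$. Consider neighbourhoods $U\times B_+\times B_-$, where $B_\pm$ are balls of radius $\rho$ and $|F|<\rho^2$ on $U$. By the K\"unneth formula, it suffices to show that
\[ \{F+q<0\}\subset\{F<0\}\cup\{q<0\} \]
induces an isomorphism on cohomology. Both sets deformation retract to their intersections with $\{y_+=0\}$, which are covered by the open subsets $\{F<0\}$ and $\{y_-\neq0\}$. On the first subset they agree. On the second, both fibre over $U\times S^{\iota-1}$ with non-empty intervals as fibres. The Mayer--Vietoris sequence completes the proof.
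\end{proof}

\subsection{Broken paths}

\begin{defin}
An \textbf{atlas} is a finite ordered collection $\{V_a\}_{a\in I}$ of relatively compact open subsets of $W_0$ which cover $L$, together with a Lagrangian foliation near each $\overline V_a$. The foliations must be transverse to the branes and to each other.
\end{defin}

Atlases exist by Lemma \ref{lem:boxes}. Let $Y$ and $Y'$ be branes with primitives $g$ and $g'$ of $\lambda_0$, and let $\sigma=(a_0<\dots<a_k)$ be a non-empty subset of $I$. A \emph{path of type $\sigma$} for $(Y,Y')$ is a sequence of \emph{corners} $w_0,\dots,w_{k+1}$ with $w_0\in Y'$ and $w_{k+1}\in Y$, such that $w_l$ and $w_{l+1}$ lie on a common leaf of the foliation labelled $a_l$. In this section we only consider paths close to a constant one. These are determined by their leaves, so they are parametrised by a product of local leaf spaces. The \emph{action} of a path is
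\begin{equation}\label{eq:action}
F=g'(w_0)+\sum_{l=0}^k\int_{w_l}^{w_{l+1}}\lambda_0-g(w_{k+1}),
\end{equation}
the integrals being taken along the leaves. Choose Darboux coordinates with $\omega=dp_l\wedge dx_l$, in which the leaves labelled $a_l$ are the level sets of $x_l$. The first variation formula reads
\begin{equation}\label{eq:variation}
\partial F/\partial x_l=p_l(w_l)-p_l(w_{l+1}).
\end{equation}
Thus $F$ is stationary in $x_l$ exactly when the corresponding side has length zero. For $(Q_i,Q_j)$, the critical points are the constant paths, and their action vanishes.

We also consider closed \emph{polygons} of type $\sigma=(a_0<\dots<a_k)$ with $k\ge2$. Here the last label may be a brane, in which case the last side lies on that brane. The \emph{area} $\Phi$ of a polygon is the integral of $\lambda_0$ around it. We shall constantly use that $F$ and $\Phi$ are additive. If some consecutive sides are cut off by prolonging their two neighbours until they meet, then the action or area drops by the area of the polygon removed. If a path for $(Y',Y'')$ is joined to a path for $(Y,Y')$ along a common leaf, then the actions add.

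\subsection{Twisting cochains}

We write $o(Y,Y')$ for the graded orientation line of a transverse intersection point of two branes \cite[Sections 11 and 12]{Se}. Equip the leaves of each foliation, locally, with continuously varying brane structures. For two nearby leaves of the same foliation, set $o(T,T')=\bZ$.

A \emph{string} $\bY=(Y_0,\dots,Y_M)$ is a sequence of leaves with non-decreasing labels, possibly followed by a brane. Its type is the set of labels which occur. We put
\[ [\bY]=o(Y_0,Y_1)[1]\otimes\dots\otimes o(Y_{M-1},Y_M)[1], \]
and use the Koszul rule for all signs. A change of brane structure on a leaf $T$ tensors $o(\cdot,T)$ with a graded line and $o(T,\cdot)$ with its inverse. These cancel in the groups of homomorphisms below, which therefore form globally defined local systems.

If $(Y_0,Y_1,Y_2)$ involves at most two labels, parallel transport defines an associative product. We write it as a map $m_0\colon[Y_0,Y_1,Y_2]\to[Y_0,Y_2]$ of degree one.

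For a type $\sigma$ with $k+1\ge3$ labels, let $C$ be the set of constant polygons. We denote by $\fg_\sigma$ the complex of sections of $\Gamma_C\cV(\Phi)$ over $C\cap L$, with coefficients chosen so that the value of a cochain on a string $\bY$ is a map $[\bY]\to[Y_0,Y_M]$. It is graded by the degree of this map, and $\delta$ is the commutator with $m_0$. The next result is proved in Section \ref{sec:orientations}.

\begin{lem}\label{lem:index}
The function $\Phi$ is Morse--Bott along $C$. If $\ell_0,\dots,\ell_k$ are the tangent planes to the sides, its index is
\[ \ind\Phi=\sum_{l=1}^k\deg o(\ell_{l-1},\ell_l)-\deg o(\ell_0,\ell_k). \]
For $k=2$, it is non-degenerate as a function of any one leaf, and an orientation of its negative space determines an isomorphism $o(\ell_0,\ell_1)\otimes o(\ell_1,\ell_2)\to o(\ell_0,\ell_2)$ of ungraded lines.
\end{lem}

On a string with $M=k+p$, a map $[\bY]\to[Y_0,Y_M]$ has degree $p+k-1-\ind\Phi$. The sheaf defining $\fg_\sigma$ therefore has as its cohomology a rank one local system in degree $k-1$. Hence
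\begin{equation}\label{eq:vanishing}
H^j(\fg_\sigma)=0\quad\text{for } j<k-1,
\end{equation}
and a class in degree $k-1$ is determined by its germs. For $k=2$, the last assertion of Lemma \ref{lem:index} trivialises the local system. We call the resulting element of $H^1(\fg_\sigma)$ the \emph{Thom class}; its sign is fixed in Section \ref{sec:orientations}.

\begin{defin}
A \textbf{twisting cochain} is a sum $m=m_0+\sum_\sigma m_\sigma$, with $m_\sigma\in\fg^1_\sigma$, which satisfies the $A_\infty$ equation
\begin{equation}\label{eq:ainf}
\sum m\circ(\id\otimes m\otimes\id)=0,
\end{equation}
and such that $m_\sigma$ represents the Thom class whenever $\sigma$ has three labels.
\end{defin}

The compositions in \eqref{eq:ainf} satisfy the support condition, by additivity of the area.

\begin{lem}\label{lem:twisting}
Twisting cochains exist, and can be constructed by induction on $k$ with no obstruction. Any two are related by a formal diffeomorphism $\id+\phi$ with $\phi\in\bigoplus_\sigma\fg^0_\sigma$.
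\end{lem}

\begin{proof}
The component of \eqref{eq:ainf} of type $\sigma$ equates $\delta m_\sigma$ with a cocycle of degree two built from smaller types. For $k>3$ this cocycle is exact by \eqref{eq:vanishing}. For $k=3$ its class depends only on the Thom classes, and its vanishing can be checked near each point of $L$. It vanishes there because a local solution exists; see Remark \ref{rem:local}.

Suppose that $m$ and $m'$ agree on types with at most $k$ labels. For $\sigma$ with $k+1$ labels, $m_\sigma-m'_\sigma$ is a cocycle of degree one. It is exact by definition if $k=2$, and by \eqref{eq:vanishing} if $k>2$. The formal diffeomorphism given by primitives of these cocycles removes the difference, and otherwise only affects types with more labels. It is invertible, and the procedure terminates, because $I$ is finite.
\end{proof}

\subsection{The topological category}

For $\sigma\subset I$, the set $C_\sigma$ of constant paths of type $\sigma$ for $(Q_i,Q_j)$ is $B_{ij}\cap\bigcap_{a\in\sigma}V_a$. We define
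\begin{equation}\label{eq:top}
\Hom_{\Top}(Q_i,Q_j)=\bigoplus_{\emptyset\neq\sigma\subset I}\Gamma\bigl(C_\sigma;\Gamma_{C_\sigma}\cV(F)\bigr).
\end{equation}
The coefficients are chosen so that a cochain $\alpha$ assigns to a string of leaves a map
\[ \alpha(T_0,\dots,T_M)\colon[T_0,\dots,T_M,Q_i]\longrightarrow[T_0,Q_j]. \]
Given a twisting cochain, write $m_Y(T_0,\dots,T_M)=m(T_0,\dots,T_M,Y)$. The product and the differential are
\begin{align}
(\beta\cup\alpha)(T_0,\dots,T_M)&=\sum_{l=0}^M\beta(T_0,\dots,T_l)\circ\bigl(\id\otimes\alpha(T_l,\dots,T_M)\bigr),\label{eq:cup}\\
d\alpha&=m_{Q_j}\cup\alpha-(-1)^{|\alpha|}\Bigl(\alpha\cup m_{Q_i}+\sum\alpha\circ(\id\otimes m\otimes\id)\Bigr).\label{eq:d}
\end{align}
In the last sum, $m$ is applied to substrings of leaves.

By additivity, a path of non-positive action in the support of $\beta\cup\alpha$ is a constant path in the intermediate brane. We may therefore extend the product by zero, as in the Introduction. For the same reason $d$ preserves the support condition. Equations \eqref{eq:cup} and \eqref{eq:d} are the formulae for morphisms of $A_\infty$ modules, so \eqref{eq:ainf} implies the axioms of a differential graded category. The unit is the constant $0$-cochain $1$ in each type with one label.

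\begin{defin}
The category $\Top(Q_1,\dots,Q_r)$ has objects $Q_i$, and is defined by \eqref{eq:top}--\eqref{eq:d}.
\end{defin}

A formal diffeomorphism induces an isomorphism of categories of modules. By Lemma \ref{lem:twisting}, the category $\Top$ is thus independent of $m$ up to isomorphism. If the atlas has a single member, then $m=m_0$ and we obtain the category of Theorem \ref{thm:foliated}, with $F=f_{ij}$. Replacing $C_\sigma$ by $C_\sigma\cap U$ in \eqref{eq:top} defines a sheaf of categories, whose morphism sheaves are flabby and bounded below.

\begin{lem}\label{lem:local}
Over any open subset of $V_b$, the projection to the summand $\sigma=(b)$ is a quasi-equivalence.
\end{lem}

\begin{proof}
The operations never remove a label, so the projection is a functor. Filter its kernel by the cardinality of $\sigma\setminus\{b\}$. The graded pieces are the cones of the components $\sigma\to\sigma\cup\{b\}$ of $d$, for non-empty $\sigma$ not containing $b$.

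Such a component is the product with the Thom cocycle of the triangle formed by the side labelled $b$ and its two neighbours. The action in type $\sigma\cup\{b\}$ is the sum of the action in type $\sigma$ and the area of this triangle. By Lemma \ref{lem:index} and the Morse lemma with parameters, that area is a non-degenerate quadratic form in a suitable coordinate on the leaves labelled $b$. Lemma \ref{lem:thom} and \eqref{eq:GammaC} show that the component is a quasi-isomorphism on stalks, and hence on sections.
\end{proof}

\begin{cor}\label{cor:atlas}
Up to quasi-equivalence, $\Top(Q_1,\dots,Q_r)$ does not depend on the atlas.
\end{cor}

\begin{proof}
If one atlas is contained in another, discarding the additional summands is a functor. It is a quasi-equivalence locally by Lemma \ref{lem:local}, hence globally. Given any two atlases, Lemma \ref{lem:boxes} provides a third whose union with either of them is again an atlas.
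\end{proof}

\subsection{The Fukaya category as a localisation}

Consider a partially ordered set of branes in which comparable branes are transverse, and no three mutually comparable branes have a common point. Its \emph{directed category} has morphisms $CF^*(Y,Y')$ for $Y<Y'$, a strict unit for each object, and no others. The operations count holomorphic polygons for domain-dependent almost complex structures.

The perturbation data of \cite{Se} can be chosen to have no Hamiltonian term on increasing sequences. The directed category then maps to the Fukaya category, by a functor which is a quasi-isomorphism on morphisms from $Y$ to $Y'$ whenever $Y<Y'$. We use localisations of $A_\infty$ categories as in \cite[Section 3.1]{GPS1}.

\begin{lem}\label{lem:localisation}
Let $\cO$ be a directed category with objects $L_1<L_2<\cdots$, and let $e_\nu\colon L_\nu\to L_{\nu+r}$ be closed morphisms of degree zero. Let $G\colon\cO\to\cC$ be an essentially surjective $A_\infty$ functor which takes each $e_\nu$ to an isomorphism, and is a quasi-isomorphism on $\cO(L_\kappa,L_\nu)$ for $\kappa<\nu$. Then $G$ induces an equivalence $\cO[e^{-1}]\simeq\cC$.
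\end{lem}

\begin{proof}
The module $\hocolim_s\cO(-,L_{\nu+rs})$ is quasi-isomorphic to $\cC(G(-),GL_\nu)$, so the morphisms $e_\kappa$ act on it by quasi-isomorphisms. A module with this property is unchanged by localisation \cite[Section 3.1]{GPS1}. Its localisation is
\[ \hocolim_s\cO[e^{-1}](-,L_{\nu+rs})\simeq\cO[e^{-1}](-,L_\nu). \]
Hence the induced functor is fully faithful.
\end{proof}

\section{A convenient atlas}\label{sec:atlas}

Once the branes are perturbed, germs along constant paths no longer suffice. We now choose compact spaces of paths on which to work.

\subsection{Boxes}

A \emph{box} is a subset $X\times D$ of a Darboux chart in $W_0$, where $X$ and $D$ are closed balls in the $x$ and $p$ coordinates. Its leaves are the discs $\{x\}\times D$. We require each $Q_i$ either to miss the box, or to be transverse to the leaves and meet the box in the graph of a map from $X$ to the interior of $D$.

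\begin{lem}\label{lem:boxes}
There is an atlas consisting of interiors of boxes $X_a\times D_a$, such that two leaves of different boxes meet in at most one point. Its leaves may be chosen transverse to those of finitely many given atlases.
\end{lem}

\begin{proof}
Take a maximal $\rho$-separated subset of $L$. Choose Darboux charts centred at its points, unitary at the origin and drawn from a compact family. For fixed $R$, the branes, the given foliations and the changes of chart become $C^1$-close to affine ones on balls of radius $R\rho$ as $\rho\to0$.

At each centre, we can choose a Lagrangian direction for the leaves whose angles with the nearby branes and given foliations are bounded below independently of $\rho$. The nearby branes are then graphs of slope at most some constant $K$. Give $X$ radius $2\rho$. Each graph varies by at most $4K\rho$ over $X$, so $D$ can be given a radius between $2\rho$ and $(3+4Kr)\rho$ such that $L$ misses $X\times\partial D$.

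The number of boxes which can meet a given one is now bounded independently of $\rho$. Choosing the directions one at a time, we can therefore also bound from below the angles between neighbouring boxes. For small $\rho$, their leaves meet transversely and at most once.
\end{proof}

Fix such an atlas, and open neighbourhoods
\[ L\subset N_0\Subset N_1\Subset\dots\Subset N_{2|I|}=N\Subset W_0 \]
such that $\overline N$ misses every $X_a\times\partial D_a$. Taking $N_0$ small, choose $\ell>0$ so that each closed ball of radius $\ell$ centred in $\overline N_0$ lies in $N_1$ and in the interior of a single box. A path is \emph{short} if all its corners are at distance less than $\ell$ from $w_0$.

For $\sigma=(a_0<\dots<a_k)$, choose a smooth function $\psi_\sigma$ on $X_{a_0}\times\dots\times X_{a_k}$. It should vanish where all pairs of consecutive leaves meet in $\overline N_{2k}$, and equal $1$ outside the open set where they all meet in $N_{2k+1}$. For $0<t_\sigma<1$, set
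\[ P_\sigma=\{\psi_\sigma<t_\sigma\},\qquad \overline P_\sigma=\{\psi_\sigma\le t_\sigma\}. \]
In particular $P_{(a)}=X_a$. Let $Y$ and $Y'$ be $C^1$-close to $Q_i$ and $Q_j$. If $Y'$ meets the first box of $\sigma$ and $Y$ meets the last, then $P_\sigma$ parametrises paths for $(Y,Y')$, and contains all the short ones. Other types are ignored for this pair.

Consider the functions $\psi_\sigma$ and $|x_l|^2$ which define the faces of $\overline P_\sigma$. Apply Sard's theorem to every subcollection of them, both on the whole space and on the smooth hypersurfaces of non-constant paths with action zero for the pairs $(Q_i,Q_j)$. After shrinking the balls $X_a$ slightly and choosing $t_\sigma$ generically, $\overline P_\sigma$ is a compact manifold with corners, and
\begin{equation}\label{eq:generic}
\text{for $(Q_i,Q_j)$, every critical point in $\overline P_\sigma$ with $F=0$ is a constant path.}
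\end{equation}
The paths which are not short form a compact set. So there is $\hbar>0$ such that, whenever $Y,Y'$ and their primitives are close enough to those of $Q_i,Q_j$,
\begin{equation}\label{eq:short}
\text{every critical point in $\overline P_\sigma$ with $|F|\le2\hbar$ is a short path.}
\end{equation}
In particular, none of these critical points lies in $\overline P_\sigma\setminus P_\sigma$.

Fix a compatible almost complex structure which is of contact type at infinity. Let $\cJ$ be a small $C^0$-neighbourhood of it, among compatible structures which agree with it outside a large compact set. The next result is proved in Section \ref{sec:compactness}.

\begin{lem}\label{lem:confine}
For small enough $\hbar$, the following holds. Let $u$ be a connected stable holomorphic polygon, for domain-dependent structures in $\cJ$, whose boundary lies in the union of $N_0$ and at most one leaf from each box. If $u$ has area at most $3\hbar$ and meets $\overline N_j$, where $j<2|I|$, then it is contained in $N_{j+1}$.
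\end{lem}

We fix such an $\hbar$ which is a regular value of the actions for all $(Q_i,Q_j)$ and all $\sigma$.

\subsection{Perturbing the branes}\label{sec:perturb}

Choose positive numbers $\epsilon_\nu$, with $\epsilon_1<\hbar/8$ small and $\epsilon_{\nu+1}<\epsilon_\nu/2$, such that
\begin{equation}\label{eq:regular}
\text{$-\epsilon_\nu$ and all points of $[\hbar-2\epsilon_1,\hbar]$ are regular values of these actions.}
\end{equation}
For $\nu\ge1$ and $i\equiv\nu \pmod r$, let $L_\nu$ be the graph of $-d\varphi_\nu$ in a Weinstein neighbourhood of $Q_i$. Here $\varphi_\nu$ is a Morse function with a single local minimum, whose $C^2$-norm is small in terms of $\epsilon_\nu$ and the preceding choices. In particular $L_\nu\subset N_0$.

We order the $L_\nu$ by $\nu$, and declare each $Q_j$ to be greater than all of them. The $Q_j$ are incomparable. For generic choices we obtain a directed category $\cO^+$, and we write $\cO$ for its full subcategory on the objects $L_\nu$.

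The action of $x\in Y\cap Y'$ is $A(x)=g'(x)-g(x)$. The complex $CF^*(L_\nu,Q_i)$ has no generator of negative degree, and a single generator $\xi_\nu$ of degree zero. We normalise the primitive of $\lambda_0$ on $L_\nu$ by $A(\xi_\nu)=\epsilon_\nu$. Intersection points of small perturbations of $Q_i$ and $Q_j$ lie close to $B_{ij}$, where $g_i=g_j$. We may therefore assume that
\begin{equation}\label{eq:positive}
0<A(x)<2\epsilon_\nu\qquad\text{for } x\in L_\nu\cap Y \text{ and } Y>L_\nu.
\end{equation}
The \emph{weight} of such an intersection point is $\wt(x)=c_{ij}(x)$.

\begin{lem}\label{lem:weight}
The polygons contributing to $\cO^+$ which lie in $N$ preserve the weight, and all others raise it by more than $\hbar$. If \eqref{eq:area} holds, they all lie in $N$.
\end{lem}

\begin{proof}
Write $\Delta$ for the value at the output minus the sum of the values at the inputs. By Stokes's theorem for $\lambda$, the area of a polygon is $\Delta\wt+\Delta A$. By \eqref{eq:positive}, we have $|\Delta A|<4\epsilon_1<\hbar/2$. For a polygon in $N$, Stokes's theorem for $\lambda_0$ shows that the area is $\Delta A$. Any other polygon has area greater than $3\hbar$, by Lemma \ref{lem:confine}. Finally, pushing the boundary to $L$ produces a disc of area $\Delta\wt$, which vanishes under \eqref{eq:area}.
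\end{proof}

We write $\cO_0^+$ and $\cO_0$ for the categories defined by the polygons in $N$.

\begin{lem}\label{lem:continuation}
The generator $\xi_\nu$ is closed. For $\kappa<\nu$, composition with it is a quasi-isomorphism $\cO_0^+(L_\kappa,L_\nu)\to\cO_0^+(L_\kappa,Q_i)$.
\end{lem}

\begin{proof}
The group $HF^0(L_\nu,Q_i)\cong\bZ$ is generated by an isomorphism of the Fukaya category, which must be $\pm\xi_\nu$. This proves the lemma under \eqref{eq:area}. In general, a homotopy inverse to composition with $\xi_\nu$, and the two homotopies, can be computed using small Hamiltonian terms. They then lower the action for $\lambda$ by less than the gaps between the finitely many weights. So they respect the weight filtration, and pass to the associated graded complexes.
\end{proof}

\section{From Floer to Alexander--Spanier cochains}\label{sec:functor}

\subsection{Polygons with sides on leaves}

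Choose a countable dense set of leaves in each box, so that no three objects with different labels, among these leaves and any increasing sequence of our branes, have a common point. This can be done one leaf at a time, since each choice need only avoid finitely many points. From now on, cochains are evaluated only on these leaves.

We now allow a string to end in an increasing sequence of branes from $\cO^+$, with a chosen intersection point for each consecutive pair. Consider a string $\bY=(Y_0,\dots,Y_M)$ which starts with a leaf and has at least two labels. Take a disc with boundary points $z_0,\dots,z_M$ in counterclockwise order, and attach $Y_l$ to the arc which starts at $z_l$. Call $z_l$ a \emph{mark} if its two adjacent arcs have the same label, and puncture the disc at the remaining points.

We parametrise the sides of the punctured disc by $\bR$, up to translation, compatibly with a consistent choice of strip-like ends. Fix a smooth non-decreasing function $\chi\colon\bR\to[0,1]$ which is $0$ near $-\infty$, is $1$ near $+\infty$, and has $\chi'>0$ wherever $0<\chi<1$. On a side with leaves $x_0,\dots,x_p\in X_a$ and marks $s_1\le\dots\le s_p$, impose the boundary condition
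\begin{equation}\label{eq:moving}
u(s)\in\{\gamma(s)\}\times D_a,\qquad \gamma(s)=x_0+\sum_{l=1}^p\chi(s-s_l)(x_l-x_{l-1}).
\end{equation}
The other sides map to the corresponding branes. Counting rigid holomorphic maps to $N$ with these boundary conditions defines a map
\[ m(\bY)\colon[\bY]\longrightarrow[Y_0,Y_M] \]
of degree one. We set it to zero if there are infinitely many such maps, and put $m=m_0$ on strings with a single label.

Fix the \emph{shape} of a string, meaning the number of leaves from each box, the branes, and the chosen intersection points. Then $m$ is a function of the leaves. Its germ along the diagonal is a cochain on the space of polygons $z$ with one leaf from each box involved, and with corners in $N$. As before, $\Phi(z)$ is the integral of $\lambda_0$ around $z$. The following is proved in Sections \ref{sec:compactness} and \ref{sec:orientations}.

\begin{prop}\label{prop:counts}
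For suitable almost complex structures in $\cJ$:
\begin{enumerate}
\item If $z$ lies in the support of $m$, there is a stable holomorphic polygon of area $\Phi(z)$ with the boundary conditions and corners of $z$. In particular $\Phi(z)\ge0$, with equality only if $z$ is constant.
\item Equation \eqref{eq:ainf} holds near every $z$ which has $\Phi(z)\le3\hbar$ and a corner in $N_{2|I|-1}$. On substrings of branes, $m$ stands here for the operations of $\cO_0^+$. Near such $z$, we have $m=m_0$ on strings with two labels.
\item On strings with three labels, $m$ represents the Thom class near each constant triangle in $N_0$.
\end{enumerate}
\end{prop}

In (3), two of the labels may be branes meeting at $x$. The Thom class is then a generator of the cohomology of $\cV(\Phi)$ at the leaf through $x$.

\begin{rem}\label{rem:local}
The germs of $m$ along constant polygons in $L$ thus form a twisting cochain. The proof of Proposition \ref{prop:counts} uses neither Lemma \ref{lem:twisting} nor the fact that the boxes cover $L$. It therefore applies to small boxes about a single point of $L$, cut out from the foliations of an arbitrary atlas. This supplies the local solution used in Lemma \ref{lem:twisting}.
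\end{rem}

\subsection{Construction of the functor}

For objects $Y,Y'$ of $\cO^+$ and $-\hbar\le s\le t\le2\hbar$, define
\begin{equation}\label{eq:window}
\cT^{[s,t]}(Y,Y')=\bigoplus_\sigma\Gamma_c\bigl(P_\sigma\cap\{F\le t\};\ \Gamma_{\{F\ge s\}}\cA\bigr),
\end{equation}
with the same coefficients as in \eqref{eq:top}.

\begin{lem}
Equation \eqref{eq:d} defines a differential on \eqref{eq:window}. Equation \eqref{eq:cup} defines associative chain maps
\[ \cT^{[s',t']}(Y',Y'')\otimes\cT^{[s,t]}(Y,Y')\longrightarrow\cT^{[s+s',t'']}(Y,Y'') \]
whenever $t''\le\min(s+t',s'+t)$ and the target is defined.
\end{lem}

\begin{proof}
The formulae make sense on germs along the sublevel sets, because the action is additive and $m$ is supported where $\Phi\ge0$. We check that supports remain compact.

A term of $d\alpha$ which does not change the type does not enlarge the support. Any other term attaches a polygon of area at most $t-s\le3\hbar$ to a corner of a path in $\supp\alpha$. If this path has $k+1$ labels, its corners lie in $N_{2k+1}$. By Proposition \ref{prop:counts}(1) and Lemma \ref{lem:confine}, the new corners lie in $N_{2k+2}$. The new type $\sigma'$ has at least $k+2$ labels, so the paths with corners in $\overline N_{2k+2}$ form a compact subset of $P_{\sigma'}$.

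The product creates no new corner between two leaves. Either one factor has a single label, and the support lies in that of the other factor, or the type is larger than the types of both factors. In the second case the same reasoning applies.

Finally, $d^2=0$ only involves \eqref{eq:ainf} in the range covered by Proposition \ref{prop:counts}(2). The other identities are formal.
\end{proof}

In particular, $\cT=\cT^{[0,\hbar]}$ and $\cT^{[0,0]}$ are differential graded categories. Given $Y_0<\dots<Y_d$ and generators $y_l\in CF^*(Y_{l-1},Y_l)$, we set
\begin{multline}\label{eq:functor}
\cG^d(y_1,\dots,y_d)(T_0,\dots,T_M)\\
=m(T_0,\dots,T_M,Y_0,\dots,Y_d)(-\otimes y_1\otimes\dots\otimes y_d),
\end{multline}
with the Koszul sign. The polygons involved have area $F-\sum A(y_l)$, so this cochain is supported where $F\ge\sum A(y_l)>0$. Where $F\le2\hbar$, the corners of the paths in its support lie in $N_1$, by Lemma \ref{lem:confine}. It therefore belongs to $\cT^{[0,2\hbar]}(Y_0,Y_d)$.

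Formula \eqref{eq:functor} is that of the Yoneda embedding. Sending units to units, we conclude from Proposition \ref{prop:counts}(2):

\begin{prop}
The maps $\cG^d$ define an $A_\infty$ functor $\cG\colon\cO_0^+\to\cT$. \qed
\end{prop}

\section{Proof of the equivalence}\label{sec:equivalence}

An individual summand of \eqref{eq:window} may have many critical points on the boundaries of the boxes, with critical values accumulating at zero. We first show that their contributions cancel in the total complex.

\subsection{One level at a time}

\begin{lem}\label{lem:level}
Let $|u|\le\hbar$. The cochains supported on short paths form a quasi-isomorphic subcomplex of $\cT^{[u,u]}(Y,Y')$. It is the complex of global sections of a bounded below complex $\cE$ of soft sheaves on $Y'$.

The stalk $\cE_w$ is acyclic unless $w\in Y\cap Y'$ and $A(w)=u$. In that case, let $b$ be a box whose interior contains the ball of radius $\ell$ about $w$. Then $\cE_w$ projects quasi-isomorphically to the stalk of $\cV(F-u)$ at the constant path $w$ of type $(b)$.
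\end{lem}

\begin{proof}
Consider a path of action $u$ in the support of a term of $d\alpha$ which enlarges the type. It is obtained from a path in $\supp\alpha$, of action at least $u$, by attaching a polygon of non-negative area. Both inequalities must be equalities, so the polygon is constant by Proposition \ref{prop:counts}(1). Thus $d$ only inserts sides of length zero. It changes neither the starting point $w_0$ nor the set of corners.

The cochains with compact support in the open set of short paths therefore form a subcomplex. By \eqref{eq:short}, $\cV(F-u)$ is acyclic at all other paths. The inclusion is thus a quasi-isomorphism for $\delta$ in each type, and hence for $d$. We define $\cE$ to be the sum over $\sigma$ of the direct images with proper supports of these sheaves under $w_0$. The differential does not move $w_0$, so it is a map of sheaves.

Let $S_\sigma$ be the set of short paths of type $\sigma$ and action $u$ which start at $w$. Then
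\[ \cE_w=\bigoplus_\sigma\Gamma_c\bigl(S_\sigma;\cV(F-u)\bigr). \]
Choose $b$ as in the statement, so that all corners of these paths lie in the interior of the box $b$. For non-empty $\sigma$ not containing $b$, inserting a side of length zero labelled $b$ embeds $S_\sigma$ as a closed subset of $S_{\sigma\cup\{b\}}$.

Away from this subset, \eqref{eq:variation} shows that $F$ has non-zero derivative in the variable $x_b$, which lies in the interior of $X_b$. So $\cV(F-u)$ is acyclic there. Along the subset, the component $\sigma\to\sigma\cup\{b\}$ of $d$ is a quasi-isomorphism on stalks, by Proposition \ref{prop:counts}(3) and Lemma \ref{lem:thom}. The filtration used in Lemma \ref{lem:local} now shows that $\cE_w$ projects quasi-isomorphically to its summand of type $(b)$.

The set $S_{(b)}$ contains at most one path, which is critical only if it is constant. This completes the proof.
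\end{proof}

To assemble the levels, we use a criterion of Kashiwara \cite[Proposition 1.12.6]{KS}, in the form given in \cite[Section 3]{RS}. Call a decreasing family of complexes $E^s$ \emph{continuous} if $E^u\to\holim_{s<u}E^s$ is always a quasi-isomorphism. For a continuous family, the criterion states that
\begin{equation}\label{eq:kashiwara}
\parbox{29em}{if $E^u/\bigcup_{v>u}E^v$ is acyclic for all $u\in[s,s')$, then $E^{s'}\to E^s$ is a quasi-isomorphism.}
\end{equation}

\begin{lem}\label{lem:continuous}
The family $E^s=\cT^{[s,\hbar]}(Y,Y')$, for $|s|\le\hbar$, is continuous, and $E^u/\bigcup_{v>u}E^v=\cT^{[u,u]}(Y,Y')$.
\end{lem}

\begin{proof}
The second assertion holds because the sheaves are flabby and the supports compact. The first can be checked for $\delta$ in each of the finitely many types.

Let $j\colon P_\sigma\to\overline P_\sigma$ be the inclusion. By \eqref{eq:short}, near a point of $\overline P_\sigma\setminus P_\sigma$ with $|F|\le\hbar$, the pair $(\overline P_\sigma,P_\sigma)$ is a product with an interval on which $F$ is the coordinate. Hence $j_!R\Gamma_{\{F\ge s\}}\bZ\simeq R\Gamma_{\{F\ge s\}}j_!\bZ$. The summand of type $\sigma$ therefore computes the cohomology of the pair
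\begin{equation}\label{eq:pair}
\bigl(\{F\le\hbar\},\{F<s\}\bigr)
\end{equation}
of subsets of $\overline P_\sigma$, with coefficients in $j_!\bZ$. Continuity follows, since $\{F<u\}$ is the increasing union of the open sets $\{F<s\}$ for $s<u$.
\end{proof}

\subsection{Three comparisons}

Let $\cT_Q$ be the full subcategory of $\cT$ on the objects $Q_i$.

\begin{prop}\label{prop:top}
The category $\cT_Q$ is quasi-equivalent to $\Top(Q_1,\dots,Q_r)$.
\end{prop}

\begin{proof}
All points of $B_{ij}$ have action zero. By Lemma \ref{lem:level}, $\cT^{[u,u]}(Q_i,Q_j)$ is acyclic for $0<|u|\le\hbar$. By \eqref{eq:kashiwara}, so is $\cT^{[s,\hbar]}(Q_i,Q_j)$ for every $s>0$. The quotient functor from $\cT_Q$ to the corresponding subcategory of $\cT^{[0,0]}$ is therefore a quasi-equivalence.

Within the latter, the cochains supported on constant paths form a subcategory $\cT'$. Its inclusion is a quasi-equivalence by \eqref{eq:generic} and \eqref{eq:GammaC}. The category $\cT'$ is given by \eqref{eq:top}, with closed boxes in place of their interiors, and the proof of Lemma \ref{lem:local} applies to it over the interior of each box. Restriction to the interiors is thus a functor $\cT'\to\Top(Q_1,\dots,Q_r)$ which is a quasi-equivalence locally on $L$, and hence globally.
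\end{proof}

\begin{prop}\label{prop:floer}
For $Y<Y'$, the map $\cG^1\colon\cO_0^+(Y,Y')\to\cT(Y,Y')$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
The subcomplexes spanned by generators of action at least $s$ form a continuous family, which $\cG^1$ maps to $\cT^{[s,\hbar]}(Y,Y')$. Applying \eqref{eq:kashiwara} to the cones, it suffices to show that for $0\le u\le\hbar$ the induced map
\[ \bigoplus_{x\in Y\cap Y',\ A(x)=u}o_x(Y,Y')\longrightarrow\cT^{[u,u]}(Y,Y') \]
is a quasi-isomorphism.

By Lemma \ref{lem:level}, the cohomology of the target is the sum over the same points $x$ of the cohomology of $\cE_x$. Each summand has rank one, because $x$ is a non-degenerate critical point of the action in type $(b)$. In the level $u$, the cochain $\cG^1(x)$ is supported on the constant paths at $x$, by Proposition \ref{prop:counts}(1). It generates the corresponding summand by Proposition \ref{prop:counts}(3).
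\end{proof}

It remains to compare $L_\nu$ with $Q_i$. Let $c_\nu=\cG^1(\xi_\nu)$, which is a cocycle of degree zero in $\cT^{[\epsilon_\nu,2\hbar]}(L_\nu,Q_i)$.

\begin{prop}\label{prop:c}
For every $j$, composition with $c_\nu$ is a quasi-isomorphism $\cT(Q_i,Q_j)\to\cT(L_\nu,Q_j)$.
\end{prop}

\begin{proof}
If $Q_i$ meets the box $a$, the component of $c_\nu$ of type $(a)$ is a $0$-cocycle on the ball $X_a$, hence an integer $n_a$. We claim that $n_a=\pm1$. By Proposition \ref{prop:counts}(3), this holds for a box containing $\xi_\nu$ in its interior.

Suppose that the interiors of two boxes $a<b$ share a point of $Q_i$. The component of $dc_\nu=0$ of type $(a,b)$ reads
\[ n_b\,m_{(a,b,Q_i)}\pm n_a\,m_{(a,b,L_\nu)}=\pm\delta(c_\nu)_{(a,b)}. \]
Evaluate it on a small disc through the constant triangle at the shared point, tangent to a maximal negative subspace for the area in type $(a,b,Q_i)$. Finitely many such discs are needed, and they can be chosen before the $\epsilon_\nu$. We may thus assume that both area functions, and the action for $(L_\nu,Q_i)$, are negative on the boundary of the disc. The right hand side then evaluates to zero. Both Thom classes evaluate to $\pm1$, since $L_\nu$ is close to $Q_i$. So $n_a=\pm n_b$, and the claim follows because $Q_i$ is connected.

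Now factor the map in the statement as
\[ \cT^{[0,\hbar]}(Q_i,Q_j)\longrightarrow\cT^{[-\epsilon_\nu,\hbar]}(Q_i,Q_j)\xrightarrow{\ \cup c_\nu\ }\cT^{[0,\hbar]}(L_\nu,Q_j). \]
The first arrow is a quasi-isomorphism by Lemma \ref{lem:level} and \eqref{eq:kashiwara}.

Let $F$ and $F'$ be the actions for $(Q_i,Q_j)$ and $(L_\nu,Q_j)$. Their difference is the action for $(L_\nu,Q_i)$ on the last leaf. It is $C^1$-close to $\epsilon_\nu$, and it is at least $\epsilon_\nu$ because $n_a\neq0$. By the claim, the part of the second arrow which preserves the type is, up to sign, the restriction map for the inclusion of pairs
\[ \bigl(\{F'\le\hbar\},\{F'<0\}\bigr)\subset\bigl(\{F\le\hbar\},\{F<-\epsilon_\nu\}\bigr) \]
as in \eqref{eq:pair}. Since $\varphi_\nu$ is small, \eqref{eq:regular} shows that the boundary levels stay regular under linear interpolation between the defining functions. The inclusion is therefore a stratified homotopy equivalence. Filtering by the number of labels, we conclude that the second arrow is a quasi-isomorphism.
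\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{thm:foliated}, \ref{thm:main} and \ref{thm:weight}]
Compose $\cG$ with the functor $Y\mapsto\cT(Y,-)$ to the opposite of the derived category of $\cT_Q$-modules. By Proposition \ref{prop:c}, the image of $L_\nu$ is isomorphic to that of $Q_i$. By the Yoneda lemma, we obtain an $A_\infty$ functor $\cO_0\to\cT_Q$ taking $L_\nu$ to $Q_i$.

For $\kappa<\nu$, its effect on cohomology is identified with that of the composition
\[ \cO_0(L_\kappa,L_\nu)\xrightarrow{\ \xi_\nu\ }\cO_0^+(L_\kappa,Q_i)\xrightarrow{\ \cG^1\ }\cT(L_\kappa,Q_i). \]
This is a quasi-isomorphism by Lemma \ref{lem:continuation} and Proposition \ref{prop:floer}.

Let $e_\nu$ be a cocycle generating $HF^0(L_\nu,L_{\nu+r})\cong\bZ$. All weights in this Floer complex vanish, so it is the same in $\cO$ and in $\cO_0$. The image of $e_\nu$ generates the additive group of the ring $H^0\cT(Q_i,Q_i)$, and hence equals $\pm1$. Lemma \ref{lem:localisation} and Proposition \ref{prop:top} give
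\[ \cO_0[e^{-1}]\simeq\Top(Q_1,\dots,Q_r). \]
Applied to the functor from $\cO$ to the Fukaya category, Lemma \ref{lem:localisation} also gives
\[ \cO[e^{-1}]\simeq\Fuk(Q_1,\dots,Q_r). \]
Under \eqref{eq:area} we have $\cO=\cO_0$ by Lemma \ref{lem:weight}. This proves Theorem \ref{thm:main}, and Theorem \ref{thm:foliated} follows by Corollary \ref{cor:atlas}.

In general, the morphism groups of $\cO[e^{-1}]$ are direct sums of tensor products of those of $\cO$, so they inherit a weight. Since the $e_\nu$ have weight zero, the part of the operations which preserves the weight defines $\cO_0[e^{-1}]$. The remaining part raises it by more than $\hbar$. The spectral sequence is that of the finite weight filtration on $CF^*(L_\nu,Q_j)$. This proves Theorem \ref{thm:weight}.
\end{proof}

\section{Compactness and transversality}\label{sec:compactness}

\begin{proof}[Proof of Lemma \ref{lem:confine}]
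Suppose that $u$ crosses the region $N_{j+1}\setminus\overline N_j$. The leaves have no boundary in $\overline N$, and they are uniformly transverse by compactness. There are at most $|I|^2$ points where two of the leaves carrying the boundary of $u$ meet. Hence there is $\rho>0$, independent of $u$ and of the leaves, such that some ball of radius $\rho$ centred on the image of $u$ lies in this region and meets at most one of these leaves.

The monotonicity lemma \cite{Si} bounds the area of $u$ in this ball from below by a fixed multiple of $\rho^2$. Its proof uses only the isoperimetric inequality and a lower bound for $u^*\omega$ in terms of the Riemannian area form. It thus applies uniformly to domain-dependent structures in $\cJ$. We take $3\hbar$ smaller than the resulting bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counts}, parts \textup{(1)} and \textup{(2)}]
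We compactify the space of domains by allowing marks to coincide, and the punctured disc to break along strip-like necks. The result is a compact manifold with corners, with two kinds of facets. On the first, two adjacent marks coincide, and \eqref{eq:moving} becomes the boundary condition for the string with the leaf between them omitted. On the second, the disc breaks into two stable components, each with at least two labels.

We choose almost complex structures by induction on $M$, compatibly with these identifications, as in \cite[Section 9]{Se}. On strings of branes we use those defining $\cO^+$. At each stage we extend from the boundary by a fixed procedure, and then make a small generic perturbation. We may thus assume that, for each shape, the choices lie in a $C^\infty$-bounded set independent of the leaves. There are countably many strings, and domain-dependent perturbations make all non-constant solutions regular. By our choice of leaves, constant solutions occur only when there are two labels. They are then constant strips at a transverse intersection, which are regular.

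In a box, $\lambda_0$ differs from $p\,dx$ by an exact form. Let a string of fixed shape converge to a polygon $z$. By Stokes's theorem, the area of any solution differs from $\Phi(z)$ by the integrals $\int p\,d\gamma$ and by other terms tending to zero. Since $p$ is bounded and the paths $\gamma$ have length tending to zero, the area converges to $\Phi(z)$.

Gromov compactness applies in $\overline N$, where the leaves have no boundary. No spheres or discs bubble off, because $\omega=d\lambda_0$ and $\lambda_0$ is exact on all leaves and branes. A sequence of possibly broken solutions, for strings converging to $z$, therefore has a subsequence converging to a stable polygon with the fixed boundary conditions of $z$. This proves (1).

Under the hypotheses of (2), every such limit lies in $N$ by Lemma \ref{lem:confine}. For strings close enough to $z$, no solution in $\overline N$, broken or not, can then touch $\partial N$. So the moduli spaces of solutions in $N$ have their usual compactifications. A leaf meets any object with another label at most once, so Floer strips break off only between two branes. These breakings and the two kinds of facets account for the terms of \eqref{eq:ainf}.

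The interior of the space of domains is the usual moduli space of discs with $M+1$ boundary points. We orient it as in \cite[Section 12]{Se}, treating a mark as an input with trivial orientation line of degree zero. Each of our facets corresponds to a facet of the usual compactification, so the signs are those of the $A_\infty$ equation.

Finally, a string with two labels has rigid solutions only if $M=2$, for reasons of degree. When its two leaves with the same label coincide, the only solution is the constant strip. By compactness and the implicit function theorem, there is still exactly one solution when they are close, and it induces parallel transport. So $m=m_0$ on these strings.
\end{proof}

\section{Orientations and Thom classes}\label{sec:orientations}

\begin{proof}[Proof of Lemma \ref{lem:index}]
The directions normal to the constant polygons are parametrised by
\[ E=\bigoplus_{0<l<k}\bC^n/\ell_l. \]
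A vector $v\in E$ translates the intermediate planes, while $\ell_0$ and $\ell_k$ stay fixed. The quadratic part $q(v)$ of $\Phi$ is the area of the resulting affine polygon. By \eqref{eq:variation}, all corners at a critical point of $q$ lie in $\ell_0\cap\ell_k=0$. Hence $q$ is non-degenerate.

Let $D$ be the linear Cauchy--Riemann operator on a fixed punctured disc with boundary conditions $\ell_0,\dots,\ell_k$. An element of its kernel has zero area, and so vanishes. By the index formula \cite[Section 11]{Se}, the cokernel has dimension
\[ c=\sum_{l=1}^k\deg o(\ell_{l-1},\ell_l)-\deg o(\ell_0,\ell_k). \]
Translating the boundary conditions defines a linear map $E\to\coker D$. If $v\neq0$ lies in its kernel, there is a non-constant holomorphic polygon with the translated boundary conditions, so $q(v)>0$. The map is therefore injective on every negative subspace, and $\ind q\le c$.

Reversing the order of the planes replaces $q$ by $-q$. It replaces $c$ by $(k-1)n-c$, because $\deg o(\ell',\ell)=n-\deg o(\ell,\ell')$. Thus $\ind(-q)\le(k-1)n-c$. The two indices add up to $\dim E=(k-1)n$, so both inequalities are equalities. In particular, every maximal negative subspace $E^-$ satisfies
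\begin{equation}\label{eq:coker}
E^-\xrightarrow{\ \cong\ }\coker D.
\end{equation}

For $k=2$, translations of $\bC^n$ identify the motions of any one side with $E$. By \eqref{eq:coker}, the constant triangle is a regular rigid solution in the family of boundary conditions parametrised by $E^-$. An orientation of $E^-$ hence determines an isomorphism of orientation lines.
\end{proof}

The Thom class is the class whose value on an oriented disc in $E^-$ is this isomorphism. To fix its sign, we move the middle side and put $\iota=\dim E^-$. We identify an $\iota$-simplex with the space of positions of $\iota$ marks on that side, by evaluating the path \eqref{eq:moving} at $s=0$, and we orient this space of domains as in Section \ref{sec:compactness}.

\begin{proof}[Proof of Proposition \ref{prop:counts}, part \textup{(3)}]
Near a constant triangle, $m$ is a cocycle supported in $\{\Phi\ge0\}$, by parts (1) and (2). Its class is a section of a local system, so it suffices to compute it on a dense set of constant triangles. We fix two sides among the chosen leaves and branes, meeting at $w$. The side which moves is the middle one, or the only leaf if there are two branes.

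Let $\Delta\subset X_a$ be a small affine disc of dimension $\iota$, centred at the leaf through $w$ and tangent to $E^-$. Then $\Phi<0$ on $\Delta$ away from its centre. Take a fine triangulation of $\Delta$ with ordered vertices, such that the centre lies in the interior of a top simplex. Approximate each vertex $\bar x$ by one of our chosen leaves $x$. We must compute the signed sum of the values of $m$ on the resulting $\iota$-simplices.

For a simplex and a position of the marks, let $\gamma$ and $\bar\gamma$ be the paths \eqref{eq:moving} defined by the approximate and the exact vertices. Consider the boundary conditions
\[ \gamma_t(s)=(1-t)\gamma(s)+t\,\bar\gamma(0),\qquad 0\le t\le1, \]
with generic almost complex structures chosen compatibly with faces. If $\Delta$ is small, all solutions have small area. They therefore stay inside $N$, and no Floer strip breaks off. We obtain compact one-dimensional cobordisms.

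Their boundary points with $0<t<1$ occur when two marks coincide, or when a mark escapes to a puncture. In the second case a strip with one mark breaks off; as in Section \ref{sec:compactness}, it is unique and induces parallel transport. In either case, we obtain the moduli space for a face of the simplex. Interior faces cancel in the signed sum. Faces on $\partial\Delta$ contribute nothing if the triangulation is fine, because their solutions would have negative area.

At $t=1$, the moving side lies on the fixed leaf $\bar\gamma(0)\in\Delta$. The area is then at most zero, so the only solution is the constant triangle at $w$. It occurs for exactly one simplex and one position of the marks, and it is regular by \eqref{eq:coker}. Its contribution is the value which defines the Thom class.
\end{proof}

\appendix

\section{Recovering the model for plumbings}\label{app:clean}

Suppose that $Q_1$ and $Q_2$ meet cleanly along $B$ and satisfy \eqref{eq:area}. For the foliation constructed in \cite[Section 5.1 and Appendix A]{Ab}, the function $f_{12}$ has a non-degenerate minimum along $B$ in the normal directions. In Theorem \ref{thm:foliated}, $\Hom(Q_1,Q_2)$ then consists of all germs of cochains along $B$, and $\Hom(Q_2,Q_1)$ of the cochains supported on $B$. Assume that the coefficient system is trivial, up to a shift, on each component of $B$. Otherwise the same argument applies with twisted coefficients.

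Let $U$ be a closed tubular neighbourhood of $B$, identified in $Q_1$ and $Q_2$ along the leaves. We may replace $\Hom(Q_1,Q_2)$ by $\Gamma(U;\cA)$, and then $\Hom(Q_2,Q_1)$ by $\Gamma_c(\operatorname{int}U;\cA)$. Both replacements are quasi-isomorphisms compatible with the products. The resulting category has morphism complexes
\begin{equation}\label{eq:four}
\Gamma(Q_1;\cA),\quad\Gamma(Q_2;\cA),\quad\Gamma(U;\cA),\quad\Gamma_c(\operatorname{int}U;\cA).
\end{equation}

Choose ordered triangulations of $Q_1$ and $Q_2$ which agree on the subcomplex $U$. Let $\cC$ be the \v Cech resolution of $\bZ$ associated with the cover by closed dual cells. It is a sheaf of differential graded algebras. Its terms are acyclic for the four functors in \eqref{eq:four}, because the dual cells and their non-empty intersections with $U$ and $\partial U$ are cones. The maps $\cA\to\cA\otimes\cC\leftarrow\cC$ thus induce quasi-equivalences of the corresponding categories.

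For $\cC$, the complexes \eqref{eq:four} are the simplicial cochain complexes
\[ C^*(Q_1),\quad C^*(Q_2),\quad C^*(U),\quad C^*(U,\partial U), \]
with the appropriate shifts, and composition is the cup product. This is the category $\operatorname{Simp}(Q_1,Q_2)$ of \cite{Ab}.

\begin{thebibliography}{99}

\bibitem{Ab} M. Abouzaid, \emph{A topological model for the Fukaya categories of plumbings}, J. Differential Geom. 87 (2011), 1--80; arXiv:0904.1474.

\bibitem{Ab2} M. Abouzaid, \emph{The family Floer functor is faithful}, J. Eur. Math. Soc. 19 (2017), 2139--2217.

\bibitem{ACGK} M. Abouzaid, S. Courte, S. Guillermou and T. Kragh, \emph{Twisted generating functions and the nearby Lagrangian conjecture}, arXiv:2011.13178.

\bibitem{AGV} M. Abouzaid, Y. Groman and U. Varolgunes, \emph{Fukaya category with supports}, arXiv:2609.35565.

\bibitem{Au} S. Auyeung, \emph{Local Lagrangian Floer homology of quasi-minimally degenerate intersections}, arXiv:2109.03679.

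\bibitem{Bl} K. Blakey, \emph{Floer homotopy theory and degenerate Lagrangian intersections}, arXiv:2410.11478.

\bibitem{Bu} V. Bussi, \emph{Categorification of Lagrangian intersections on complex symplectic manifolds using perverse sheaves of vanishing cycles}, arXiv:1404.1329.

\bibitem{FO} K. Fukaya and Y.-G. Oh, \emph{Zero-loop open strings in the cotangent bundle and Morse homotopy}, Asian J. Math. 1 (1997), 96--180.

\bibitem{GPS1} S. Ganatra, J. Pardon and V. Shende, \emph{Covariantly functorial wrapped Floer theory on Liouville sectors}, Publ. Math. IH\'ES 131 (2020), 73--200.

\bibitem{GPS3} S. Ganatra, J. Pardon and V. Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. 199 (2024), 943--1042.

\bibitem{Go} R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

\bibitem{GVZ} S. Guillermou, C. Viterbo and B. Zhang, \emph{Density of fibers for the filtered Fukaya category of $T^*N$}, arXiv:2602.21759.

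\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{NS} D. Nadler and V. Shende, \emph{Sheaf quantization in Weinstein symplectic manifolds}, arXiv:2007.10154.

\bibitem{NZ} D. Nadler and E. Zaslow, \emph{Constructible sheaves and the Fukaya category}, J. Amer. Math. Soc. 22 (2009), 233--286.

\bibitem{Po} M. Po\'zniak, \emph{Floer homology, Novikov rings and clean intersections}, in Northern California Symplectic Geometry Seminar, Amer. Math. Soc., 1999, 119--181.

\bibitem{RS} M. Robalo and P. Schapira, \emph{A lemma for microlocal sheaf theory in the $\infty$-categorical setting}, Publ. Res. Inst. Math. Sci. 54 (2018); arXiv:1611.06789.

\bibitem{Ru} W.-D. Ruan, \emph{The Fukaya category of symplectic neighborhood of a non-Hausdorff manifold}, arXiv:math/0602119.

\bibitem{Se} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

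\bibitem{Si} J.-C. Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in Holomorphic curves in symplectic geometry, Birkh\"auser, 1994, 165--189.

\bibitem{Ta} D. Tamarkin, \emph{Microlocal category}, arXiv:1511.08961.

\bibitem{Th} T. Thomas, \emph{The Maslov index as a quadratic space}, Math. Res. Lett. 13 (2006), 985--999.

\bibitem{Ts} B. Tsygan, \emph{A microlocal category associated to a symplectic manifold}, arXiv:1512.02747.

\end{thebibliography}

\end{document}
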